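# Independent sets in $P_t$-free graphs by counting tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipczuk, Pilipczuk and Rzążewski proved that Maximum Weight Independent Set can be solved in time $n^{O(\log^2 n)}$ in $P_t$-free graphs. We give a self-contained proof consisting of one definition, one lemma and one recurrence. Progress is measured by the number of *tails*: induced paths that touch some connected set of more than $n/2$ vertices at their last vertex only.

## 1. Introduction

A graph is *$P_t$-free* if it has no induced path on $t$ vertices. Maximum Weight Independent Set (MWIS) asks for a heaviest set of pairwise non-adjacent vertices in a graph with vertex weights $\mathfrak w$. We give a new proof of the main theorem of [9].

**Theorem 1.** *MWIS can be solved deterministically in time $n^{O(t^3\log^2 n)}$ in $n$-vertex $P_t$-free graphs. In particular, for every fixed $t$ it can be solved in time $n^{O(\log^2 n)}$.*

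As usual, adding or comparing two weights counts as one step.

### Previous work

Polynomial-time algorithms are known for $t\le 6$ [4, 7]. For general $t$, Bacsó et al. [1] obtained time $2^{O(\sqrt{tn\log n})}$. Gartland and Lokshtanov [2] gave the first quasi-polynomial bound, $n^{O(t^2\log^3 n)}$. Their algorithm maintains a growing family of separators together with its level sets.

Pilipczuk, Pilipczuk and Rzążewski [9] obtained $n^{O(\log^2 n)}$. To my knowledge this is still the best bound, and theirs is the simplest proof so far. It is also the one followed in [3]. It has four parts.

1. It quotes the separator theorem that results from Gyárfás' path argument [1, 5].
2. It sorts all induced paths into buckets $\mathcal B_{u,v}$ by their ends, and finds a vertex whose neighbourhood meets a constant fraction of the paths in a constant fraction of the buckets.
3. It tracks all buckets at once with the potential $\sum_{u,v}\log(1+|\mathcal B_{u,v}|)$.
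4. It bounds the recursion tree by partitioning it into local subtrees and contracting marked edges.

### What is new

The proof is new; the bound for fixed $t$ is not. The argument of [9] counts the paths that *connect* the graph. We count paths that can be grown into *separators*. We define this family so that deleting vertices never creates a new member, and we show that one neighbourhood meets a constant fraction of the whole family.

The size of the family therefore measures progress by itself. There are no buckets, no two-level notion of a heavy vertex and no logarithmic potential. The separator theorem is replaced by a single path-extension step. Sections 2 and 3 contain the entire proof and use no outside result.

Several ideas are borrowed. The extension step is Gyárfás' [5]. Testing separators against a shortest path between two random vertices comes from Gartland and Lokshtanov [2]. So does postponing the split into components until all of them are small, which takes the place of part 4. Identifying a branch by the vertices it takes is familiar from the container method [6]. Branching to shrink a single polynomial-size family is also used, for induced packings, by Nikabadi and Rzążewski [8].

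## 2. Tails

Let $H$ be a $P_t$-free graph with **at most** $n$ vertices. We write $N[X]$ for the set $X$ together with all its neighbours, so $X$ meets $N[Y]$ if and only if $Y$ meets $N[X]$. A path is a nonempty sequence of vertices, which we also treat as a set.

Call a vertex set *big* if it induces a connected subgraph and has more than $n/2$ vertices. Any two big sets intersect.

**Definition.** A *tail* of $H$ is an induced path $P=v_1\dots v_k$ such that
$$P\cap N[C]=\{v_k\}\quad\text{for some big set } C.$$
We call $C$ a *witness* for $P$. Let $\tau_n(H)$ be the number of tails of $H$.

A tail has fewer than $t$ vertices, so $\tau_n(H)\le n^t$. Moreover, for fixed $n$,

$$\text{every tail of an induced subgraph of } H \text{ is a tail of } H, \tag{$*$}$$

because the same witness works.

**Lemma 2.** *Suppose $H$ has a component $K$ with more than $3n/4$ vertices. Then $\tau_n(H)\ge1$, and there is a vertex $w$ such that $N[w]$ meets at least $\tau_n(H)/(3t^2)$ tails.*

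*Proof.* Each vertex of $K$ is a one-vertex tail with witness $K$, so $\tau_n(H)\ge 1$. Call a tail *maximal* if it is not a prefix of a longer tail. Every tail is a prefix of a maximal tail, and each of those has fewer than $t$ prefixes. Hence at least $\tau_n(H)/t$ tails are maximal.

*We claim that if $P=v_1\dots v_k$ is a maximal tail, then $H-N[P]$ contains no big set.* Suppose it contains a big set $D$, so that $P$ avoids $N[D]$. Let $C$ be a witness for $P$. The graph $H[C\cup\{v_k\}]$ is connected, and it meets $D$ because big sets intersect. In this graph take a shortest path $Q$ from $v_k$ to $N[D]$. Then $Q$ is induced, has at least one edge, and has only its last vertex in $N[D]$. Since $Q-v_k\subseteq C$ and $v_1,\dots,v_{k-1}\notin N[C]$, continuing $P$ along $Q$ gives an induced path. This is a longer tail, with witness $D$, a contradiction.

Now choose $x,y\in K$ independently and uniformly at random. Let $R$ be a shortest $x$–$y$ path, and let $w$ be a uniformly random vertex of $R$. The path $R$ is induced, so it has fewer than $t$ vertices.

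Fix a maximal tail $P$. If $R$ avoids $N[P]$, then $x$ and $y$ lie in one component of $H-N[P]$. By the claim, for each $x$ this holds for at most $n/2<\frac23|K|$ choices of $y$. So $R$ meets $N[P]$ with probability at least $1/3$, and $w\in N[P]$ with probability at least $1/(3t)$. The expected number of maximal tails that meet $N[w]$ is therefore at least $\tau_n(H)/(3t^2)$, and some $w$ attains this bound. ∎

## 3. Proof of Theorem 1

For an induced subgraph $H$ of the input graph $G$ and an integer $n\ge|H|$, define $\mathrm{MIS}(H,n)$ by two rules.

> **Split.** If every component of $H$ has at most $3n/4$ vertices, return the sum of $\mathrm{MIS}(K,|K|)$ over the components $K$ of $H$. (The empty sum is $0$.)
>
> **Branch.** Otherwise, choose a vertex $w$ minimizing $\tau_n(H-N[w])$, and return
> $$\max\bigl\{\mathrm{MIS}(H-w,\,n),\ \ \mathfrak w(w)+\mathrm{MIS}(H-N[w],\,n)\bigr\}.$$

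We say that the second branch *takes* $w$. The algorithm calls $\mathrm{MIS}(G,|G|)$.

**Correctness.** Both rules decrease $|H|+n$, so the recursion ends. The optimum is additive over components. An independent set either omits $w$, or contains $w$ and none of its neighbours. So $\mathrm{MIS}(H,n)$ is the maximum weight of an independent set of $H$, and recording the maximizing choices gives such a set.

**Cost of one call.** An induced path $v_1\dots v_k$ is a tail of $H$ exactly when $N[v_k]$ meets a big component of $H-N[\{v_1,\dots,v_{k-1}\}]$. So $\tau_n$ can be computed by testing all sequences of fewer than $t$ vertices, and each call does $n^{O(t)}$ work of its own.

**Number of calls.** Start from a call $\mathrm{MIS}(H_0,n)$ with $|H_0|=n\ge2$, and follow the Branch rule until Split applies. This gives a binary tree.

By $(*)$, the value $\tau_n$ never increases down this tree. By $(*)$ and Lemma 2, each vertex taken multiplies it by at most $1-1/(3t^2)$, since a tail that meets $N[w]$ is not a tail of $H-N[w]$. At an internal node $H$ reached after taking $s$ vertices, we thus have
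$$1\le \tau_n(H)\le n^t e^{-s/(3t^2)},\qquad\text{so}\qquad s\le 3t^3\ln n .$$
Hence at most $3t^3\ln n+1$ vertices are taken on the way to any leaf. The set of taken vertices determines the leaf, because it says which way to go at every node. So the tree has $n^{O(t^3\log n)}$ nodes.

Each leaf starts the algorithm afresh on at most $n$ graphs, each with at most $3n/4$ vertices. The worst-case time $T(n)$ on graphs with at most $n$ vertices therefore satisfies $T(1)=O(1)$ and
$$T(n)\le n^{O(t^3\log n)}\cdot T(\lfloor 3n/4\rfloor).$$
Applying this $O(\log n)$ times gives $T(n)\le n^{O(t^3\log^2 n)}$. ∎

## 4. Two supplements

Nothing in this section is needed for Theorem 1.

### Why tails need no buckets

Lemma 2 is false if "tails" is replaced by "induced paths". Take a clique $a_1,\dots,a_m$ with $m\ge3$, and join each $a_i$ completely to its own copy $B_i$ of $K_{m^2,m^2}$. This graph is connected and $P_5$-free. It has $\Theta(m^6)$ induced paths inside each $B_i$, and $O(m^6)$ other induced paths in total. A closed neighbourhood meets only one $B_i$, so it meets only an $O(1/m)$ fraction of all induced paths. Buckets correct this imbalance by giving every pair of ends the same weight.

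The definition of a tail discards the surplus paths instead. Let $n$ be the number of vertices. For every big set $C$, the set $N[C]$ consists of the whole clique and some whole sets $B_i$. The tails are therefore just the single vertices and the paths $xa_i$ with $x\in B_i$, and $N[a_1]$ meets more than half of them.

### List 3-Colouring

The same lemma gives the second theorem of [9]. Here each vertex $v$ has a list $L(v)\subseteq\{1,2,3\}$, and we seek a proper colouring from the lists.

**Theorem 3.** *List 3-Colouring can be solved in time $n^{O(t^4\log^2n)}$ in $n$-vertex $P_t$-free graphs.*

*Proof.* To *colour $w$ with $c$* means to delete $w$ and remove $c$ from the lists of its neighbours. Each call first repeatedly colours vertices whose lists have one element, and answers "no" if it finds an empty list. Afterwards every list has at least two colours, so any two lists intersect.

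Let $\sigma$ count the triples $(P,v,c)$ in which $P$ is a tail, $v\in P$ and $c\in L(v)$. Then $\tau_n\le\sigma\le3t\,\tau_n$. By $(*)$, deleting vertices or colours never increases $\sigma$.

Split is as before, with a conjunction in place of the sum. Branch chooses a pair $(w,c)$ with $c\in L(w)$ and tries two options: remove $c$ from $L(w)$, or *take* the pair by colouring $w$ with $c$. It chooses the pair whose taking leaves $\sigma$ smallest.

Let $w$ be the vertex from Lemma 2. Each tail $P$ that meets $N[w]$ gives a triple $(P,v,c)$ with $v\in N[w]$ and $c\in L(v)\cap L(w)$. At least a third of these triples have the same colour $c$, and taking $(w,c)$ destroys them. So taking the best pair lowers $\sigma$ by at least $\tau_n/(9t^2)\ge\sigma/(27t^3)$.

We have $1\le\sigma\le3tn^t$ whenever Branch applies. Hence $O(t^4\log n)$ pairs are taken on the way to any leaf of the binary tree. There are at most $3n$ pairs, and the set of taken pairs determines the leaf. The recurrence of Section 3 thus holds with $t^4$ in place of $t^3$. ∎
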